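\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{String topology operations and the filtration by stable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen and Schwarz showed that the string topology operation of a chord diagram can be computed by counting surfaces built from gradient trajectories in the free loop space. We give a short proof. We filter the space of outgoing loops by stable manifolds, pull the filtration back to the incoming loops, and let the gradient flow compare the result with the filtration already present there. No auxiliary Morse function, gluing theorem, or cobordism of moduli spaces is needed.
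\end{abstract}

\tableofcontents

\section*{Introduction}

String topology began with the product found by Chas and Sullivan \cite{ChS} on the homology of the free loop space $LM$ of a closed oriented $n$-manifold $M$. Cohen and Jones \cite{CJ} expressed it through a Pontrjagin--Thom collapse, and Cohen and Godin \cite{CG} extended that construction to surfaces with $p$ incoming and $q$ outgoing boundary circles. Such a surface is modelled on a chord diagram $\G$, whose reduced graph $r(\G)$ gives a correspondence
\[
(LM)^q \xleftarrow{\ r_{out}\ } \Map(r(\G),M) \xrightarrow{\ r_{in}\ } (LM)^p .
\]
The map $r_{in}$ is a cooriented embedding of codimension $-\chi(\G)n$, so it has an umkehr map. The string topology operation is
\begin{equation}\label{mu}
\mu_\G=(r_{out})_*\circ (r_{in})_!\colon H_*((LM)^p)\longrightarrow H_{*+\chi(\G)n}((LM)^q).
\end{equation}

In \cite{CS}, Cohen and Schwarz described $\mu_\G$ by means of gradient flows on $LM$. They determined the homotopy type of the space of gradient flow surfaces \cite[Theorem 1]{CS}, and they proved that counting the rigid surfaces defines a chain map of Morse complexes which induces $\mu_\G$ \cite[Theorem 6]{CS}. The proof of the counting theorem takes up two of their three sections. It chooses a further Morse function on $\Map(r(\G),M)$, subject to further genericity conditions, and builds a chain map for each factor in \eqref{mu}. The umkehr factor is identified using a Morse theoretic Thom isomorphism and a continuation map. The composite is then compared with the count by gluing and a cobordism. Related chain level constructions are given by Abbondandolo and Schwarz for the loop product \cite{AS}, and by Maiti for the Goresky--Hingston product \cite{Maiti}.

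Our main purpose is to prove the counting theorem directly, under the same hypotheses. The stable manifolds of index at most $k$ form an open set, and these open sets are a cellular filtration whose chain complex is the Morse complex. The transversality hypotheses imply that, after flowing for a long time, the whole correspondence respects these filtrations. It therefore induces a chain map which computes $\mu_\G$, and the matrix entries of this map are local degrees.

Several ingredients are familiar. Applying the Thom isomorphism to the stratification by stable manifolds is the method of Atiyah and Bott \cite[\S1]{AB}. Cellular filtrations are the basis of the Morse complex of Abbondandolo and Majer \cite{AM}, and the long time limit of the flow is central to the work of Harvey and Lawson \cite{HL}. The closest precedent for our argument is due to Aizenbud and Zapolsky \cite{AZ}, who treat a smooth map of closed manifolds by flowing it until it is nearly cellular. Lemma \ref{filt}(ii) below is a version of their Proposition 3.1. They rely on the CW decomposition by unstable manifolds and on a quantitative cellular approximation theorem. Pulling back an open filtration makes both unnecessary, and it handles the umkehr map and the push-forward in one step.

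In section one we set up the notation and give a short proof of the homotopy equivalence \cite[Theorem 1]{CS}. That proof quotes the same background statement about unstable manifolds as \cite{CS} does. In section two we state the counting theorem and reduce it to a theorem about correspondences of Hilbert manifolds, which we prove in section three. Those two sections use neither the homotopy equivalence nor the quoted statement.

\section{Chord diagrams and gradient flow surfaces}

Throughout, loops and maps from graphs are of class $W^{1,2}$, since this is where the gradient flow is defined. These mapping spaces are Hilbert manifolds, and their inclusions into the spaces of continuous maps are homotopy equivalences.

An \emph{energy functional} $\ce\colon LM\to\mathbb R$ is the action of a fibrewise quadratic Lagrangian, as in \cite[\S1]{CS}, together with a complete Riemannian metric on $LM$. We write $|a|$ for the index of a critical point, and $W^u(a)$, $W^s(a)$ for its unstable and stable manifolds under the negative gradient flow. We use only the following properties, which are the usual ones for defining the Morse complex $C_*^\ce(LM)$.

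\medskip
\noindent\textbf{(E1)} The function is smooth and bounded below, and satisfies the Palais--Smale condition. Its critical points are nondegenerate and have finite index.

\smallskip
\noindent\textbf{(E2)} $W^u(a)$ is transverse to $W^s(b)$ whenever $|a|-|b|\le 1$.
\medskip

Let $\G$ be a marked Sullivan chord diagram. This is a metric fat graph formed from $p$ disjoint circles, which are its incoming boundary cycles, and disjoint trees of \emph{ghost edges} whose leaves lie on the circles. The other $q$ boundary cycles are outgoing, and the marking parametrizes all of them. Collapsing each tree to a point gives $r(\G)$.

Let $V$ be the set of vertices on the circles, and let $\Delta\subset M^V$ be the submanifold on which coordinates belonging to the same tree agree. Evaluation $ev\colon (LM)^p\to M^V$ is a submersion, and $r_{in}$ identifies $\Map(r(\G),M)$ with $ev^{-1}(\Delta)$. This is a closed submanifold of codimension $-\chi(\G)n$, cooriented by $\Delta$. The restriction $r_{out}$ to the outgoing cycles is a smooth map. These are the data in \eqref{mu}.

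Label the boundary cycles by energy functionals $\ce_1,\dots,\ce_{p+q}$, with the incoming ones first. Form $\Sigma_\G$ by attaching $S^1\times(-\infty,0]$ to $\G$ along each incoming cycle, and $S^1\times[0,\infty)$ along each outgoing cycle.

\begin{definition}
A \emph{gradient flow surface} is a map $\Sigma_\G\to M$, of class $W^{1,2}$ on $\G$, whose restriction to the $i$-th half cylinder is a half trajectory of $-\nabla\ce_i$ converging to a critical point. The space of these maps is denoted $\cm^\ce_\G(LM)$.
\end{definition}

Let $LM_\ce$ be the union of the unstable manifolds of $\ce$, and put $U=\prod_{i=1}^pLM_{\ce_i}$. Every loop has a unique convergent forward trajectory. It has a convergent backward trajectory, again unique, exactly when it lies in $LM_\ce$. So restriction to $\G$ identifies $\cm^\ce_\G(LM)$ with the pullback to $U$ of the map
\[
\rho\colon\Map(\G,M)\longrightarrow (LM)^p
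\]
which records the incoming loops. We topologize it as this pullback.

The next theorem starts from the following statement, which is taken as background Morse theory in \cite[\S1]{CS}.

\medskip
\noindent\textbf{(H)} The inclusion $LM_\ce\to LM$ is a homotopy equivalence.
\medskip

\noindent We quote (H) and do not reprove it. Results of this kind are delicate; see \cite{Qin} for sublevel sets when the metric is Euclidean near the critical points, and \cite{AM2} for closed manifolds. The proof below applies to any topology on $LM_\ce$ for which (H) holds.

\begin{theorem}\label{equiv}
Granting {\rm (H)}, the natural map from $\cm^\ce_\G(LM)$ to the space of continuous maps $\Sigma_\G\to M$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
The map $\rho$ is locally trivial. Indeed, fix $\gamma_0\in(LM)^p$. For each $v\in V$ choose a chart centred at $\gamma_0(v)$, and diffeomorphisms $\psi^v_y$ of $M$, depending smoothly on small $y$, with $\psi^v_0=\mathrm{id}$ and $\psi^v_y(0)=y$. Parametrize the ghost half-edge at $v$ by $s\in[0,1]$, running from the midpoint of the edge to $v$. For $\gamma$ near $\gamma_0$, carry $w\in\rho^{-1}(\gamma_0)$ to $\rho^{-1}(\gamma)$ by replacing its incoming loops with $\gamma$, and replacing $w(s)$ with $\psi^v_{s\gamma(v)}(w(s))$ on these half-edges. This is a local trivialization.

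The base is metrizable, so $\rho$ is a Hurewicz fibration. The pullback of a homotopy equivalence along a Hurewicz fibration is a homotopy equivalence \cite{BH}. Hence $\cm^\ce_\G(LM)\to\Map(\G,M)$ is one. Finally, $\Sigma_\G$ deformation retracts onto $\G$.
\end{proof}

Cohen and Schwarz use this fibration argument for a larger space of surfaces \cite[Theorem 4]{CS}. We have only observed that it applies to the original space, where it replaces their construction with hairy loops.

They also define an operation by way of $\cm^\ce_\G(LM)$ and identify it with \eqref{mu} \cite[Theorem 3]{CS}. That comparison is formal. Their umkehr map comes from replacing $ev\colon U\to M^V$ by its path fibration and pulling back the Thom class of $\Delta$. This construction is natural for maps over $M^V$, and in particular for $U\to(LM)^p$. On $(LM)^p$ evaluation is already a fibration, and the inclusion of constant paths identifies the construction with $(r_{in})_!$. These maps respect the outgoing loops up to homotopy, so the two operations agree. From now on we work with \eqref{mu}.

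\section{The operation defined by counting}

For tuples of critical points $a=(a_1,\dots,a_p)$ and $b=(a_{p+1},\dots,a_{p+q})$, put
\[
W^u(a)=\prod_{i=1}^pW^u(a_i),\qquad W^s(b)=\prod_{j=1}^qW^s(a_{p+j}),
\]
and let $|a|$ and $|b|$ be the total indices. Write $Q=\Map(r(\G),M)\subset(LM)^p$, $g=r_{out}$ and $d=-\chi(\G)n$. We assume Transversality Conditions 1 and 3 of \cite{CS}, which read as follows.

\medskip
\noindent\textbf{(T1)} Every $W^u(a)$ is transverse to $Q$.

\smallskip
\noindent\textbf{(T2)} The restriction of $g$ to every $W^u(a)\cap Q$ is transverse to every $W^s(b)$.
\medskip

\noindent The gradient flow surfaces on $r(\G)$ with limits $a$ and $b$ then form the manifold
\begin{equation}\label{moduli}
\cm(a,b)=W^u(a)\cap g^{-1}(W^s(b)),\qquad \dim\cm(a,b)=|a|-d-|b| .
\end{equation}

Orient the unstable manifolds, which coorients the stable ones. Orient $W^u(a)\cap Q$ so that its orientation, followed by the coorientation of $Q$, is that of $W^u(a)$. When $|b|=|a|-d$, a point of $\cm(a,b)$ counts as $+1$ or $-1$ according as $dg$ carries this orientation to the coorientation of $W^s(b)$ or to its opposite.

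\begin{definition}
The counting operation is given on generators by
\begin{equation}\label{nu}
\nu_\G(a)=\sum_{|b|=|a|-d}\#\cm(a,b)\; b .
\end{equation}
\end{definition}

Our main theorem is the following.

\begin{theorem}\label{main}
Under {\rm (T1)} and {\rm (T2)}, the sum \eqref{nu} involves only finitely many surfaces. It defines a chain map
\[
\nu_\G\colon\bigotimes_{i=1}^pC_*^{\ce_i}(LM)\longrightarrow\bigotimes_{j=1}^qC_*^{\ce_{p+j}}(LM)
\]
of degree $\chi(\G)n$, which induces the string topology operation $\mu_\G$ on integral homology.
\end{theorem}

In particular, when $r(\G)$ is the figure eight, the count gives the Chas--Sullivan product. The loop space plays no special role in the proof, and we deduce the theorem from a general statement.

\begin{theorem}\label{general}
Let $X$ and $Y$ be complete Riemannian Hilbert manifolds with functions satisfying {\rm (E1)} and {\rm (E2)}. Let $i\colon Q\hookrightarrow X$ be a closed cooriented submanifold of finite codimension $d$, and let $g\colon Q\to Y$ be smooth. Suppose {\rm (T1)} and {\rm (T2)} hold for the critical points $a\in X$ and $b\in Y$. Then for each $a$ the union of the sets $\cm(a,b)$ with $|b|=|a|-d$ is finite, and \eqref{nu} defines a chain map of Morse complexes $C_*(X)\to C_{*-d}(Y)$ which induces $g_*\circ i_!$.
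\end{theorem}

To obtain Theorem \ref{main}, take $X=(LM)^p$ and $Y=(LM)^q$, with the product metrics and the sums of the energy functionals. Condition (E1) passes to these sums. So does (E2): if two tuples are joined by a trajectory and their total indices differ by at most one, then each factor has index difference $0$ or $1$. The Morse complex of the sum is the tensor product of those of the summands. Thus Theorem \ref{general} applies.

\section{Umkehr maps and the filtration by stable manifolds}

\subsection{Preliminaries}

Let $X$ be as in Theorem \ref{general}, with negative gradient flow $\phi^t$. We use the following basic consequences of the Palais--Smale condition and the stable manifold theorem \cite[\S\S1--2]{AM}.

\begin{enumerate}
\item[(a)] The flow is defined for all $t\ge0$, and each trajectory converges to a critical point as $t\to\infty$.
\item[(b)] $W^s(a)$ is a contractible submanifold of codimension $|a|$, and $W^u(a)$ is a submanifold of dimension $|a|$. There is a closed disc $D_a\subset W^u(a)$ about $a$ whose boundary is crossed exactly once, transversely and outwards, by each nonconstant trajectory in $W^u(a)$.
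\item[(c)] In a suitable chart, $a$ has a closed neighbourhood $B=B^s\times B^u$, a product of balls, such that $\dim B^u=|a|$ and $0\times B^u\subset W^u(a)$. The norm of the $B^s$-coordinate does not increase along a trajectory while it stays in $B$.
\end{enumerate}

For (c), choose the chart to flatten the local unstable manifold. The stable coordinate then satisfies $\dot x^s=-(A+o(1))x^s$, where $A$ is the positive part of the Hessian. Note also that, by (E2), a nonconstant trajectory from $a$ to $b$ forces $|b|<|a|$.

The first lemma is the usual breaking argument, in the only form we need.

\begin{lemma}\label{limit}
Suppose $x_m\to x\in W^s(a)$ and $t_m\to\infty$. Then a subsequence of $\phi^{t_m}(x_m)$ converges to a point of some $W^u(b)$, where $b=a$ or $|b|<|a|$.
\end{lemma}

\begin{proof}
We use induction on $|a|$. Choose $s_m\le t_m$ tending to infinity so slowly that $\phi^{s_m}(x_m)\to a$. For large $m$, let $s_m'\in[s_m,t_m]$ be maximal such that the trajectory of $x_m$ stays in $B$ during $[s_m,s_m']$. Put $z_m=\phi^{s_m'}(x_m)$. By (c), the $B^s$-coordinate of $z_m$ tends to zero. Since $B^u$ is compact, we may assume that $z_m\to z\in W^u(a)$.

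If $t_m-s_m'$ has a bounded subsequence, then a subsequence of $\phi^{t_m}(x_m)$ converges to a point on the trajectory of $z$, and we take $b=a$. Otherwise $t_m-s'_m\to\infty$, and $z_m\in\p B$ for large $m$, so $z\ne a$. Then $z\in W^s(a')$ with $|a'|<|a|$, and the inductive hypothesis applies to $z_m$ and the times $t_m-s_m'$.
\end{proof}

\subsection{The filtration and the Morse complex}

Define
\[
X_k=\bigcup_{|a|\le k}W^s(a).
\]
These sets are empty for $k<0$, and they exhaust $X$ by (a).

\begin{lemma}\label{filt}
{\rm (i)} $X_k$ is open, and $X_k\setminus X_{k-1}$ is a closed submanifold of $X_k$ whose components are the $W^s(a)$ with $|a|=k$.

{\rm (ii)} Let $O$ be an open set containing every $W^u(a)$ with $|a|\le k$. If $K\subset X_k$ is compact, then $\phi^t(K)\subset O$ for all large $t$.
\end{lemma}

\begin{proof}
For (i), it suffices to show that each $x\in W^s(a)$ has a neighbourhood contained in $W^s(a)\cup X_{|a|-1}$. If not, there are $x_m\to x$ with $x_m\in W^s(b_m)$, $b_m\ne a$ and $|b_m|\ge|a|$. Choose $t_m\ge m$ with $\phi^{t_m}(x_m)$ within $1/m$ of $b_m$. By Lemma \ref{limit}, a subsequence of $b_m$ converges to a point of some $W^u(b)$, where $b=a$ or $|b|<|a|$. The limit is critical, so it equals $b$. Critical points are isolated, so $b_m=b$ for some $m$, a contradiction.

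If (ii) fails, there are $x_m\to x$ in $K$ and $t_m\to\infty$ with $\phi^{t_m}(x_m)\notin O$. By Lemma \ref{limit}, a subsequence of these points converges to a point of $O$. This is impossible, since $O$ is open.
\end{proof}

By (i), (b) and the Thom isomorphism, $H_j(X_k,X_{k-1})$ vanishes for $j\neq k$, while
\[
H_k(X_k,X_{k-1})=C_k(X)
\]
is free on the classes $a=[D_a]$ with $|a|=k$. The coefficient of a generator is found by evaluating the Thom class of its stable manifold. Thus, if $P$ is a compact oriented $k$-manifold and $h\colon(P,\p P)\to(X_k,X_{k-1})$ is smooth and transverse to $X_k\setminus X_{k-1}$, then
\begin{equation}\label{degree}
h_*[P]=\sum_{|b|=k}\#h^{-1}(W^s(b))\; b .
\end{equation}
Applied to $\p D_a$, one degree lower, this shows that the composite
\begin{equation}\label{boundary}
H_k(X_k,X_{k-1})\xrightarrow{\ \p\ }H_{k-1}(X_{k-1})\longrightarrow H_{k-1}(X_{k-1},X_{k-2})
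\end{equation}
counts trajectories. It is therefore the Morse differential.

Every compact set lies in some $X_k$, so the theorem on cellular filtrations \cite[V.1.3]{Dold} identifies the homology of $C_*(X)$ with $H_*(X)$. Explicitly, a cycle $z\in C_k(X)$ is the image of a class $\tilde z\in H_k(X_k)$, and $[z]$ corresponds to the image of $\tilde z$ in $H_k(X)$. This is the same identification as in \cite{CS}, because the unstable cells of dimension at most $k$ lie in $X_k$, and the cell of $a$ represents $[D_a]$.

\subsection{The umkehr map on open sets}

We need the usual umkehr map in a form that is natural for open subsets of $X$. Let $\pi\colon N\to Q$ be a tubular neighbourhood \cite[IV, \S5]{Lang}, and represent its Thom class by a $d$-cocycle $\tau$ vanishing on $N\setminus Q$. For open $O\subset X$, let $N_O$ consist of the $v\in N$ such that the segment from $\pi(v)$ to $v$ lies in $O$. Then $N_O$ is open, increases with $O$, and satisfies
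\[
O\cap Q\subset N_O\subset O,\qquad \pi(N_O)=O\cap Q .
\]
So we have maps of singular chain complexes, natural in $O$,
\[
S_*(O)\longrightarrow S_*(O,O\setminus Q)\longleftarrow S_*(N_O,N_O\setminus Q)\xrightarrow{\ \pi_*(\,\cdot\,\cap\tau)\ }S_{*-d}(O\cap Q).
\]
We evaluate $\tau$ on the back face of a simplex, so that the last map commutes with $\p$ without a sign. The middle map is an isomorphism on homology, by excision. Passing to quotient complexes and using the five lemma, we obtain for open $O'\subset O$ a map
\[
i_!\colon H_j(O,O')\longrightarrow H_{j-d}(O\cap Q,O'\cap Q).
\]
It commutes with inclusions and connecting homomorphisms. For the pair $(X,\emptyset)$ it is the collapse onto $N$ followed by the Thom isomorphism, which is the umkehr map in \eqref{mu}.

\subsection{Proof of Theorem \ref{general}}

Filter $Y$ by the open sets $Y_k$, defined like the $X_k$, and pull this filtration back by setting
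\[
O_k=(X\setminus Q)\cup g^{-1}(Y_{k-d}).
\]
The sets $O_k$ increase with $k$, and they are open because $Q$ is closed. A point of $W^u(a)\setminus O_k$ lies in some $\cm(a,b)$ with $|b|>k-d$. If $|a|\le k$, this manifold has negative dimension by \eqref{moduli}, so it is empty. Hence
\begin{equation}\label{key}
W^u(a)\subset O_k\qquad\text{whenever } |a|\le k .
\end{equation}

\medskip
\noindent\emph{A chain map inducing $g_*i_!$.}
By \eqref{key} and Lemma \ref{filt}(ii), each singular chain in $X_k$ is carried into $O_k$ by $\phi^t$ for all large $t$. So the rule $\Phi[c]=[\phi^t_*c]$, for $t\gg0$, defines homomorphisms
\[
\Phi\colon H_j(X_k)\to H_j(O_k),\qquad \Phi\colon H_j(X_k,X_{k-1})\to H_j(O_k,O_{k-1}).
\]
They are well defined because the flow is a homotopy between any two large times, and because bounding chains are carried along in the same way. They commute with inclusions and connecting homomorphisms.

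Since $g(O_k\cap Q)\subset Y_{k-d}$, the composite $\Psi=g_*\,i_!\,\Phi$ maps the long exact sequence of $(X_k,X_{k-1})$ to that of $(Y_{k-d},Y_{k-d-1})$, lowering degrees by $d$. By \eqref{boundary}, it gives a chain map
\[
\Psi\colon C_k(X)\longrightarrow C_{k-d}(Y).
\]
If $\tilde z\in H_k(X_k)$ lifts a cycle $z$, then $\Psi\tilde z\in H_{k-d}(Y_{k-d})$ lifts $\Psi z$. The classes $\Phi\tilde z$ and $\tilde z$ have the same image in $H_k(X)$, as $\phi^t$ is homotopic to the identity. By naturality of $i_!$ and $g_*$, the chain map $\Psi$ therefore induces $g_*i_!$.

\medskip
\noindent\emph{The chain map is the count.}
Let $|a|=k$. By \eqref{key},
\[
F:=W^u(a)\setminus O_{k-1}=\bigcup_{|b|=k-d}\cm(a,b).
\]
This set is closed in $W^u(a)$, and it is discrete by (T2) and Lemma \ref{filt}(i) for $Y$. Since $\p D_a$ is a compact subset of $X_{k-1}$, there is a $T$ with $\phi^t(\p D_a)\subset O_{k-1}$ for all $t\ge T$. By (b), $F$ then lies in the interior of the compact disc $\phi^T(D_a)$. So $F$ is finite.

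Now $\Phi(a)=[\phi^T(D_a)]$. By excision in this disc,
\[
\Phi(a)=\sum_{x\in F}[E_x]\ \in\ H_k(O_k,O_{k-1}),
\]
where the $E_x\subset W^u(a)$ are arbitrarily small disjoint discs about the points of $F$.

By (T1) we may take $E_x=E'\times E''$ as an oriented product, where $E'\times0=E_x\cap Q$ and $E''$ is a $d$-disc transverse to $Q$. Shrinking $E''$, we may assume that $E_x\subset N_{O_k}$ and $\p E'\times E''\subset N_{O_{k-1}}$. The Thom class restricts on $E_x$ to the pullback of the orientation class of $(E'',E''\setminus0)$, so $i_![E_x]=[E']$.

Finally, let $x\in\cm(a,b)$. The map $g|_{E'}$ meets $Y_{k-d}\setminus Y_{k-d-1}$ only at $x$, where it crosses $W^s(b)$ transversely. By \eqref{degree}, $g_*[E']=\pm b$, with the sign assigned to $x$ in section two. Summing over $F$ gives
\[
\Psi(a)=\sum_{|b|=k-d}\#\cm(a,b)\;b ,
\]
which is \eqref{nu}. This proves Theorem \ref{general}, and with it Theorem \ref{main}. \qed

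\end{document}
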